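\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Opp}{Opp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\geo}{\partial_\infty}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\title[A short proof of equidistribution of currents]
{A short proof of equidistribution of currents\\ under Anosov group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

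\begin{abstract}
Dang, Kapovich, Lyubich and Zhao proved that, under a Borel--Anosov subgroup of a
complex semisimple Lie group, generic subvarieties of the flag manifold and smooth
closed forms of bidegree $(p,p)$ equidistribute to Gibbs currents. We give a short
proof of both theorems in their full generality. A limit of translates is determined
by its support and its homology class, and the exceptional group elements are
negligible because the weights are invariant under inversion.
\end{abstract}

\maketitle

\section*{Introduction}

In holomorphic dynamics, iterated preimages of generic points and curves
equidistribute to canonical measures and currents \cite{Brolin,Lyubich,FJ}. In the
spirit of Sullivan's dictionary, Dang, Kapovich, Lyubich and Zhao \cite{DKLZ} found
the counterpart of this phenomenon for discrete groups acting on flag manifolds. The
purpose of this note is to derive their two main theorems from a few soft arguments.

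Let $G$ be a connected complex semisimple Lie group with Borel subgroup $B$ and Weyl
group $W$, and let $n$ be the complex dimension of $\cF=G/B$. For $w\in W$, the
Schubert variety $X_w=\overline{BwB/B}$ has dimension $|w|$, the length of $w$. The
\emph{thickenings} of a point $x=gB$ are
\[
\Th_w(x)=gX_w,\qquad \Th^m(x)=\bigcup_{|w|=m}\Th_w(x);
\]
in particular $\Th^{-1}(x)=\emptyset$.

Let $\Ga<G$ be a nonelementary $B$-Anosov subgroup. It is a hyperbolic group, and its
boundary map $f\colon\geo\Ga\to\La\subset\cF$ is a homeomorphism onto the flag-limit
set. Let $\beta$ be a hyperbolic length function on $\Ga$ (see \S\ref{sec:gibbs}),
and let $s_0$ be the critical exponent of $\cP(s)=\sum_{\ga\in\Ga}e^{-s\beta(\ga)}$.
Fix a sequence $s_j\to s_0+$ for which the probability measures
\[
\mu_j=\frac1{\cP(s_j)}\sum_{\ga\in\Ga}e^{-s_j\beta(\ga)}\delta_\ga
\]
converge weakly on the Gromov compactification $\overline\Ga=\Ga\cup\geo\Ga$. The
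limit $\mu$ is carried by $\geo\Ga$, and $\mu_\cF=f_*\mu$ is called the
\emph{Gibbs measure}. A subvariety $S\subset\cF$ of pure dimension $k$ is
\emph{$\La$-generic} if the set
\[
\La_S=\{\la\in\La:\ S\cap\Th^{n-k-1}(\la)\ne\emptyset\}
\]
satisfies $\mu_\cF(\La_S)=0$. We write $\cur{V}$ for the current of integration over
a subvariety $V$. All limits of currents are weak limits.

\begin{introthm}[\cite{DKLZ}]\label{thm:A}
Let $S\subset\cF$ be a $\La$-generic subvariety of pure dimension $k$, with homology
class $[S]=\sum_{|w|=k}a_w[X_w]$. Then
\[
\lim_{j\to\infty}\frac1{\cP(s_j)}\sum_{\ga\in\Ga}e^{-s_j\beta(\ga)}\cur{\ga S}
=\int_\La\sum_{|w|=k}a_w\cur{\Th_w(\la)}\,d\mu_\cF(\la).
\]
\end{introthm}

The case $k=0$ is the equidistribution of generic points. For smooth forms there is
no genericity assumption. A form $\psi$ defines the current
$\cur\psi\colon\varphi\mapsto\int_\cF\psi\wedge\varphi$.

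\begin{introthm}[\cite{DKLZ}]\label{thm:B}
Let $0\le k\le n$, and let $\psi$ be a smooth closed $(n-k,n-k)$-form on $\cF$ whose
class is Poincar\'e dual to $\sum_{|w|=k}a_w[X_w]$, where $a_w\in\C$. Then
\[
\lim_{j\to\infty}\frac1{\cP(s_j)}\sum_{\ga\in\Ga}e^{-s_j\beta(\ga)}
\cur{(\ga^{-1})^*\psi}
=\int_\La\sum_{|w|=k}a_w\cur{\Th_w(\la)}\,d\mu_\cF(\la).
\]
\end{introthm}

\medskip\noindent
\textbf{Idea of the proofs.}
Suppose that $\ga_i\to\xi$ and $\ga_i^{-1}\to\eta$ in $\geo\Ga$, with
$f(\eta)\notin\La_S$. Then the \emph{sets} $\ga_iS$ accumulate in $\Th^k(f(\xi))$.
This is a union of $k$-dimensional subvarieties with linearly independent homology
classes, so there is only one possible limit for the \emph{currents}
$\cur{\ga_iS}$. Thus the elements to be discarded are those whose inverses are close
to $f^{-1}(\La_S)$. Since $\beta(\ga^{-1})=\beta(\ga)$, the inverse $\ga^{-1}$ has the
same distribution as $\ga$, and their weight is negligible by the very definition of
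$\mu$. For Theorem~\ref{thm:B} we apply the same argument to the graphs of the maps
$\ga_i$, which are subvarieties of the flag manifold $\cF\times\cF$.

\medskip\noindent
\textbf{Earlier work.}
From \cite{DKLZ} we keep the general plan: regard the translates as a function on
$\overline\Ga$, and single out the bad elements by the position of their inverses.
Inversion and the homology class also play a role there, as steps in longer
quantitative arguments. What is new here is that these two ingredients make the
quantitative arguments unnecessary. We need no redressing of group elements, no shadow
counting or covering estimates, no analysis of stretched cylinders, and no flat-norm
estimates. No result of \cite{DKLZ} is used. In exchange, we do not recover its
auxiliary results, such as the exponential rate of convergence of smooth forms under
torus actions.

The accumulation statement, Lemma~\ref{lem:position}, and its proof are a special
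case of work of Kapovich, Leeb and Porti \cite[\S6]{KLP18}. The study of forms through
limits of graphs is the method of Harvey and Lawson \cite{HL}, also followed in
\cite{DKLZ}. Reading off the multiplicities of a degeneration from its homology class
is classical; see Brion's degeneration of the diagonal \cite[\S3.1]{Brion}. The limits
of graphs along arbitrary divergent sequences are described in \cite{BrionHilb} as
subschemes and in \cite{CLSS} as sets; we do not need these descriptions.

\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:currents} recalls two textbook facts about currents.
Sections~\ref{sec:gibbs} and~\ref{sec:flags} contain the three lemmas on which the
proofs rest (Lemmas~\ref{lem:average}, \ref{lem:rigid} and~\ref{lem:position}).
Section~\ref{sec:anosov} recalls the contraction property of Anosov subgroups. The
theorems are proved in Sections~\ref{sec:A} and~\ref{sec:B}.

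\section{Currents}\label{sec:currents}

Let $(M,\omega)$ be a compact K\"ahler manifold. The homology class of a closed
current on $M$ is given by its values on closed forms, so it passes to weak limits. We
use two facts from \cite[Chapter~III, \S\S1--2]{Demailly}.

First, if $V\subset M$ is a subvariety of pure dimension $k$, then $\cur V$ is a
closed current of bidimension $(k,k)$ representing $[V]$ (Lelong), and
$\vol_{2k}(V)=\frac1{k!}\int_V\omega^k$ (Wirtinger). Hence, for every $2k$-form
$\varphi$,
\begin{equation}\label{eq:mass}
|\langle\cur V,\varphi\rangle|\le C\,\|\varphi\|_\infty,
\qquad\text{where $C$ depends only on the class $[V]$.}
\end{equation}

The second fact is the \emph{support theorem}
\cite[Chapter~III, Corollary~2.14]{Demailly}: a closed current of order $0$ and
bidimension $(k,k)$, supported in a subvariety of pure dimension $k$ with irreducible
components $V_1,\dots,V_r$, is a linear combination of
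$\cur{V_1},\dots,\cur{V_r}$.

\section{Gibbs measures}\label{sec:gibbs}

A \emph{hyperbolic length function} is a proper function
$\beta\colon\Ga\to[0,\infty)$ such that $\beta(\ga_1^{-1}\ga_2)$ is a
Gromov-hyperbolic, almost geodesic metric on $\Ga$. In particular
$\beta(\ga^{-1})=\beta(\ga)$, so \emph{each $\mu_j$ is invariant under
$\ga\mapsto\ga^{-1}$}. \emph{Almost geodesic} means that for some $c\ge0$, whenever
$0\le R\le\beta(\ga)$, one can write
\begin{equation}\label{eq:factor}
\ga=\ga'\ga'',\qquad |\beta(\ga')-R|\le c,\qquad
\beta(\ga')+\beta(\ga'')\le\beta(\ga)+c .
\end{equation}

The next lemma only serves to justify the definition of $\mu_\cF$. It is well known
(see \cite{Coo} for actions on proper geodesic spaces), and we include the usual
submultiplicativity argument for completeness.

\begin{lem}\label{lem:div}
We have $\cP(s_0)=\infty$, and hence $\mu(\Ga)=0$.
\end{lem}

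\begin{proof}
Suppose that $\cP(s_0)<\infty$. Then $s_0>0$, and we can choose $R\ge2c$ so that the
finite sum $q(s)=e^{sc}\sum_{|\beta(\ga)-R|\le c}e^{-s\beta(\ga)}$ is less than $1$ at
$s=s_0$, hence also at some $s\in(0,s_0)$. In \eqref{eq:factor} we then have
$\beta(\ga'')\le\beta(\ga)$. Thus the partial sums
$\cP_N=\sum_{\beta(\ga)\le N}e^{-s\beta(\ga)}$ satisfy $\cP_N\le\cP_R+q(s)\cP_N$, and
so they are bounded. This contradicts $s<s_0$. Consequently $\cP(s_j)\to\infty$, and
the isolated points $\ga\in\Ga$ of $\overline\Ga$ have mass
$\mu(\{\ga\})=\lim_j\mu_j(\{\ga\})=0$.
\end{proof}

\begin{lem}[Averaging]\label{lem:average}
Let $Z\subset\geo\Ga$ satisfy $\mu(Z)=0$. Let $u\colon\overline\Ga\to\C$ be a bounded
function whose restriction to $\geo\Ga$ is continuous. Assume that
$u(\ga_i)\to u(\xi)$ for every sequence $(\ga_i)$ in $\Ga$ such that
\[
\ga_i\to\xi\in\geo\Ga\qquad\text{and}\qquad\ga_i^{-1}\to\eta\in\geo\Ga\setminus Z .
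\]
Then $\int u\,d\mu_j\to\int u\,d\mu$.
\end{lem}

\begin{proof}
By Tietze's theorem, $u|_{\geo\Ga}$ extends to a continuous function $v$ on the compact
metrizable space $\overline\Ga$. Since
$\int v\,d\mu_j\to\int v\,d\mu=\int u\,d\mu$ and $u-v$ is bounded, it suffices to show
that, for each $\varepsilon>0$, the set
$E=\{\ga\in\Ga:|u(\ga)-v(\ga)|>\varepsilon\}$ satisfies $\mu_j(E)\to0$.

Let $A$ be the closure of $E^{-1}$ in $\overline\Ga$, and let $\eta\in A\cap\geo\Ga$.
Choose $\ga_i\in E$ with $\ga_i^{-1}\to\eta$. After extraction,
$\ga_i\to\xi\in\geo\Ga$. If $\eta\notin Z$, then $u(\ga_i)$ and $v(\ga_i)$ both tend to
$u(\xi)$, which is impossible for $\ga_i\in E$. Therefore $A\subset\Ga\cup Z$, and
$\mu(A)=0$. By invariance under inversion, and by weak convergence applied to the
closed set $A$,
\[
\limsup_{j}\mu_j(E)=\limsup_{j}\mu_j(E^{-1})\le\limsup_{j}\mu_j(A)\le\mu(A)=0.
\qedhere
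\]
\end{proof}

\section{Flag manifolds and thickenings}\label{sec:flags}

We recall some consequences of the Bruhat decomposition; see \cite{BGG}. Fix a maximal
compact subgroup $K<G$, and represent the elements of $W$ in $K$. Every pair
$(x,y)\in\cF\times\cF$ has the form $(gB,gwB)$ for a unique $w\in W$, and we put
$D(x,y)=|w|$. The function $D$ is $G$-invariant, and
\[
\Th^m(x)=\{y:\ D(x,y)\le m\}\qquad(-1\le m\le n).
\]
The set $\{D\le m\}=K\cdot(\{B\}\times\Th^m(B))$ is compact, so $D$ is lower
semicontinuous. The longest element $w_0$ satisfies $|w_0^{-1}w|=n-|w|$, and
$\Opp(x)=\{y:D(x,y)=n\}$ is open.

The varieties $X_w$ are irreducible, and the classes $[X_w]$ with $|w|=k$ form a basis
of $H_{2k}(\cF;\C)$. As $G$ is connected, it acts trivially on homology; in particular
$[\Th_w(x)]=[X_w]$. Finally, $\cur{\Th_w(x)}$ depends continuously on $x\in G/B$,
because $g\mapsto\int_{X_w}g^*\varphi$ is continuous on $G$ for every form $\varphi$.

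We say that a sequence of subsets $S_i\subset\cF$ \emph{accumulates in} a set $A$ if
every cluster point of every sequence $z_i\in S_i$ belongs to $A$.

\begin{lem}[From sets to currents]\label{lem:rigid}
Let $S_i\subset\cF$ be subvarieties of pure dimension $k$, all of the same class
$\sum_{|w|=k}a_w[X_w]$. If $(S_i)$ accumulates in $\Th^k(x)$, then
\[
\cur{S_i}\longrightarrow\sum_{|w|=k}a_w\cur{\Th_w(x)}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:mass} and weak compactness, it suffices to identify the limit $T$ of a
convergent subsequence. The current $T$ is closed, of order $0$ and of bidimension
$(k,k)$. A compact set disjoint from $\Th^k(x)$ meets only finitely many $S_i$, so $T$
is supported in $\Th^k(x)$. By the support theorem,
$T=\sum_{|w|=k}b_w\cur{\Th_w(x)}$ for some $b_w\in\C$. The class of $T$ is the common
class of the $S_i$, and the $[X_w]$ are linearly independent. Hence $b_w=a_w$.
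\end{proof}

Call a sequence $(g_i)$ in $G$ \emph{$(x^-,x^+)$-contracting} if $g_iy_i\to x^+$
whenever $y_i\to y\in\Opp(x^-)$. This property is inherited by subsequences.

\begin{lem}[cf.\ {\cite[\S6]{KLP18}}]\label{lem:position}
Let $(g_i)$ be $(x^-,x^+)$-contracting. If $z_i\to z$ and $g_iz_i\to z'$, then
\[
D(x^-,z)+D(x^+,z')\le n .
\]
\end{lem}

\begin{proof}
Write $(x^-,z)=(gB,gwB)$ and put $y=gw_0B$. Then $y\in\Opp(x^-)$ and
$D(y,z)=|w_0^{-1}w|=n-D(x^-,z)$. The orbit map $h\mapsto hz$ is open, so there are
$h_i\to1$ in $G$ with $h_iz=z_i$. Then $h_iy\to y$, and therefore $g_ih_iy\to x^+$. By
lower semicontinuity and $G$-invariance of $D$,
\[
D(x^+,z')\le\liminf_i D(g_ih_iy,\,g_ih_iz)=D(y,z)=n-D(x^-,z).\qedhere
\]
\end{proof}

\section{Anosov subgroups}\label{sec:anosov}

Every element of $G$ has a Cartan decomposition $\kappa e^{H}\kappa'$, with
$\kappa,\kappa'\in K$ and $H$ in the closed positive Weyl chamber. All we need to know
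about a $B$-Anosov subgroup is that it is regular and that $f$ continuously extends its
orbit map to the symmetric space \cite[Theorem~1.1 and \S1]{KLP17}. Explicitly, this
means:
\begin{equation}\label{eq:anosov}
\parbox{0.85\textwidth}{if $\ga_i=\kappa_ie^{H_i}\kappa_i'\in\Ga$ tends to
$\xi\in\geo\Ga$, then $\alpha(H_i)\to\infty$ for every positive root $\alpha$, and
$\kappa_iB\to f(\xi)$.}
\end{equation}
The following reformulation is standard.

\begin{lem}\label{lem:contract}
If $\ga_i\to\xi$ and $\ga_i^{-1}\to\eta$, where $\xi,\eta\in\geo\Ga$, then $(\ga_i)$
is $(f(\eta),f(\xi))$-contracting.
\end{lem}

\begin{proof}
Let $y_i\to y\in\Opp(f(\eta))$. It suffices to prove that $\ga_iy_i\to f(\xi)$ along
subsequences for which $\kappa_i\to\kappa$ and $\kappa_i'\to\kappa'$. Since
\[
\ga_i^{-1}=\bigl(\kappa_i'^{-1}w_0\bigr)\bigl(w_0^{-1}e^{-H_i}w_0\bigr)
\bigl(w_0^{-1}\kappa_i^{-1}\bigr)
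\]
is a Cartan decomposition, \eqref{eq:anosov} gives $f(\xi)=\kappa B$ and
$f(\eta)=\kappa'^{-1}w_0B$. Hence $\kappa_i'y_i\to\kappa'y\in\Opp(w_0B)$. The chart
$Y\mapsto\exp(Y)B$ identifies the sum of the negative root spaces with $\Opp(w_0B)$.
In this chart $e^{H_i}$ acts as the diagonal operator $\Ad(e^{H_i})$, whose eigenvalues
$e^{-\alpha(H_i)}$ tend to $0$. So $e^{H_i}\kappa_i'y_i\to B$, and
$\ga_iy_i\to\kappa B$.
\end{proof}

\section{Equidistribution of subvarieties}\label{sec:A}

Let $T=\cur S$ in the case of Theorem~\ref{thm:A}, and $T=\cur\psi$ in the case of
Theorem~\ref{thm:B}. Thus $\ga_*T$ is $\cur{\ga S}$ or $\cur{(\ga^{-1})^*\psi}$,
respectively. Fix a smooth $2k$-form $\varphi$ and define $u\colon\overline\Ga\to\C$ by
\begin{equation}\label{eq:u}
u(\ga)=\langle\ga_*T,\varphi\rangle\quad(\ga\in\Ga),\qquad
u(\xi)=\sum_{|w|=k}a_w\langle\cur{\Th_w(f(\xi))},\varphi\rangle\quad(\xi\in\geo\Ga).
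\end{equation}
The restriction of $u$ to $\geo\Ga$ is continuous. When tested against $\varphi$, both
theorems say that $\int u\,d\mu_j\to\int u\,d\mu$. So it remains to check the other
hypotheses of Lemma~\ref{lem:average}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $Z=f^{-1}(\La_S)$; genericity says that $\mu(Z)=0$. All the subvarieties $\ga S$
have the class $[S]$, so $u$ is bounded by \eqref{eq:mass}.

Let $\ga_i\to\xi\in\geo\Ga$ and $\ga_i^{-1}\to\eta\in\geo\Ga\setminus Z$. By
Lemma~\ref{lem:contract}, $(\ga_i)$ is $(x^-,x^+)$-contracting for $x^-=f(\eta)$ and
$x^+=f(\xi)$. Let $z'$ be a cluster point of a sequence $\ga_iz_i$ with $z_i\in S$.
After extraction, $\ga_iz_i\to z'$ and $z_i\to z\in S$. Since $x^-\notin\La_S$, we have
$D(x^-,z)\ge n-k$, and Lemma~\ref{lem:position} gives $D(x^+,z')\le k$. In other words,
$(\ga_iS)$ accumulates in $\Th^k(x^+)$. By Lemma~\ref{lem:rigid},
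$u(\ga_i)\to u(\xi)$. Lemma~\ref{lem:average} concludes the proof.
\end{proof}

\section{Equidistribution of smooth forms}\label{sec:B}

The product $\cF\times\cF$ is the flag manifold of $G\times G$, whose Weyl group is
$W\times W$. Its thickenings are
$\Th_{(v,w)}(x^-,x^+)=\Th_v(x^-)\times\Th_w(x^+)$, so that
\[
\Th^n(x^-,x^+)=\{(z,z'):\ D(x^-,z)+D(x^+,z')\le n\}.
\]
Let $\pi_1,\pi_2$ be the two projections to $\cF$. The graph
$\Delta_g=\{(z,gz):z\in\cF\}$ of $g\in G$ is a translate of the diagonal. Hence all
graphs have the same class, which we write as
$\sum_{|v|+|w|=n}c_{vw}[X_v\times X_w]$. The values of the $c_{vw}$ will not matter.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $Z=\emptyset$. For $T=\cur\psi$ we have
\begin{equation}\label{eq:graph}
u(\ga)=\int_\cF\psi\wedge\ga^*\varphi
=\langle\cur{\Delta_\ga},\,\pi_1^*\psi\wedge\pi_2^*\varphi\rangle ,
\end{equation}
so $u$ is bounded by \eqref{eq:mass}.

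Let $\ga_i\to\xi$ and $\ga_i^{-1}\to\eta$, with $\xi,\eta\in\geo\Ga$, and again put
$x^-=f(\eta)$ and $x^+=f(\xi)$. By Lemmas~\ref{lem:contract} and~\ref{lem:position},
the graphs $\Delta_{\ga_i}$ accumulate in $\Th^n(x^-,x^+)$. Lemma~\ref{lem:rigid},
applied to the group $G\times G$, gives
\[
\cur{\Delta_{\ga_i}}\longrightarrow
\sum_{|v|+|w|=n}c_{vw}\cur{\Th_v(x^-)\times\Th_w(x^+)} .
\]
Pair this with $\pi_1^*\psi\wedge\pi_2^*\varphi$. For reasons of degree, only the terms
with $|v|=n-k$ and $|w|=k$ contribute. Since \eqref{eq:graph} holds for every
$\varphi$, Fubini's theorem yields
\[
(\ga_i)_*T\longrightarrow\sum_{|w|=k}b_w\cur{\Th_w(x^+)},
\qquad\text{where}\quad b_w=\sum_{|v|=n-k}c_{vw}\int_{\Th_v(x^-)}\psi .
\]
The currents $(\ga_i)_*T$ are closed and all have the class $\sum_{|w|=k}a_w[X_w]$, so
$b_w=a_w$. Thus $u(\ga_i)\to u(\xi)$, and Lemma~\ref{lem:average} concludes the proof.
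\end{proof}

\begin{rem}
The length function was used only to ensure that the $\mu_j$ are invariant under
inversion and that $\mu(\Ga)=0$. Both theorems therefore hold, with the same proofs,
for any weakly convergent sequence of probability measures on $\Ga$ with these two
properties, genericity being understood with respect to the limit. An example is a
convergent sequence of normalized counting measures on balls $\{\beta\le R_j\}$ with
$R_j\to\infty$.
\end{rem}

\end{document}
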